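\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{\textsc{Theorem}}
\newtheorem{lemma}{\textsc{Lemma}}
\newtheorem{proposition}{\textsc{Proposition}}
\theoremstyle{remark}
\newtheorem{remark}{\textsc{Remark}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfh}{\mathbf{h}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfK}{\mathbf{K}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\bth}{{\boldsymbol\theta}}
\newcommand{\bom}{{\boldsymbol\omega}}
\newcommand{\bxi}{{\boldsymbol\xi}}
\DeclareMathOperator{\tr}{tr}

\title{\bf A Short Proof of the Infill Asymptotics of Maximum Likelihood for Confluent Hypergeometric Covariance Functions}
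\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The Confluent Hypergeometric (CH) covariance of Ma and Bhadra combines the local behavior of the Mat\'ern class with a polynomial tail. Their main theorem states that, on a bounded domain of dimension $d\le 3$, the maximum likelihood estimator of the microergodic parameter is strongly consistent and asymptotically normal, provided that the tail decay parameter exceeds $d/2$. The proof depends on equivalence of Gaussian measures and on a long analysis of eigenvalues. We give a self-contained proof that uses neither. All the estimators in question lie between two quadratic forms, and the expected gap between these forms is bounded by a single trace. The Cauchy--Schwarz inequality shows that this trace is $O(n^{1/3})$ for every design of $n$ points, and both conclusions follow at once. The argument applies to every positive tail decay parameter, including the long-range dependent case that Ma and Bhadra left open. The same estimate also yields their equivalence theorems in this generality.
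\end{abstract}

\section{Introduction}\label{sec:intro}

Spatial prediction by kriging requires a covariance function, whose parameters are usually estimated from one realization of a random field. Let $\{Z(\bfs):\bfs\in\calD\}$ be a zero-mean Gaussian process on a bounded set $\calD\subset\R^d$, with a covariance that depends only on the distance $h$ between two locations. Under infill asymptotics, $\calD$ stays fixed while the number $n$ of observations grows. Typically only certain functions of the parameters, called \emph{microergodic}, can then be estimated consistently \citep{Stein1999}.

The standard example is the Mat\'ern covariance with smoothness $\nu>0$, range $\phi>0$ and variance $\sigma^2>0$, which we write in integral form:
\begin{equation}\label{eq:matern}
\mathcal M(h;\nu,\phi,\sigma^2)=\frac{\sigma^2(2\phi^2)^{-\nu}}{\Gamma(\nu)}\int_0^\infty x^{\nu-1}e^{-x/(2\phi^2)}e^{-\nu h^2/x}\,dx .
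\end{equation}
\citet{MaBhadra} averaged it over an inverse gamma law for $\phi^2$ and obtained the \emph{Confluent Hypergeometric} (CH) class. Their Equation~(3) can be written as
\begin{equation}\label{eq:CH}
C(h;\nu,\alpha,\beta,\sigma^2)=\frac{c}{\Gamma(\nu)}\int_0^\infty x^{\nu-1}\Big(1+\frac{x}{\beta^2}\Big)^{-(\nu+\alpha)}e^{-\nu h^2/x}\,dx,
\qquad c:=\frac{\sigma^2\,\Gamma(\nu+\alpha)}{\beta^{2\nu}\,\Gamma(\alpha)},
\end{equation}
where $\alpha>0$ governs the tail, $\beta>0$ is a scale, and $c$ is the microergodic parameter. Their main result (Theorem~5 of that paper) is that the maximum likelihood estimator (MLE) of $c$ is strongly consistent and asymptotically normal when $d\le3$ and $\alpha>d/2$, with $\alpha$, $\beta$ or both estimated over compact intervals.

Results of this kind go back to \citet{Ying1991} for the exponential covariance. For the Mat\'ern class, \citet{Zhang2004} derived consistency from equivalence of Gaussian measures. Asymptotic normality at a fixed range is due to \citet{Du2009} for $d=1$ and to \citet{WangLoh2011} for $d\le3$. \citet{Kaufman2013} allowed an estimated range by a monotonicity argument, which \citet{Li2022} developed into a uniform approximation. The proof of \citet{MaBhadra} follows this route. It needs the tail asymptotics of the spectral density, a criterion for equivalence, and a monotonicity lemma. Its central step is an eigenvalue estimate, obtained from convolution powers of a singular kernel, a mollifier with a tuned bandwidth, and Bessel's inequality.

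Recent work offers other routes. \citet{Castruccio2026b} recovers the Mat\'ern limit theorem within a general theory of efficiency. The underlying framework \citep{Castruccio2026a} assumes a bounded spectral density, which the CH class lacks when $\alpha\le d/2$. The argument closest to ours is that of \citet{Bevilacqua2025} for a compactly supported family. They use a smooth cutoff to bound trigonometric sums pointwise (their Equation~(S3.20)), and they obtain strong consistency through an equivalence theorem. The same type of pointwise bound underlies the equivalence proof of \citet{Castruccio2026a}.

In this paper we show that this pointwise bound, applied to one Mat\'ern density, is the only analytic estimate needed. Neither the bound nor the idea of bracketing the estimator, which we take from \citet{Kaufman2013}, is new. The simplification comes from three observations. First, a bracket can be read directly from the integral~\eqref{eq:CH}, with no asymptotic expansion. Second, the expected width of the whole bracket is bounded by one trace, so eigenvalues and two-sided bounds on ratios of spectral densities are unnecessary. Third, the width is a \emph{nonnegative} Gaussian quadratic form, so its mean controls all its moments. The trace bound therefore gives almost sure convergence as well as the limit law, and equivalence of measures drops out of the proof. The restriction $\alpha>d/2$ is never used.

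Section~\ref{sec:envelopes} constructs the bracket. Section~\ref{sec:theory} states the theorem on the MLE and, as a by-product, the equivalence theorem. Section~\ref{sec:conclusions} closes with some comments. The remaining proofs are given in full in the Supplementary Material at the end. The complete proof of the main theorem consists of Section~\ref{sec:envelopes}, Lemma~\ref{lem:mu} and Section~\ref{app:mle}.

\section{The CH Class Between Two Spectral Envelopes}\label{sec:envelopes}

Fix $\nu>0$, and put $\tau:=\nu+d/2$ and $\bth:=(\alpha,\beta)$. In~\eqref{eq:CH}, substitute $x=4\nu t$ and insert the Gaussian integral
$e^{-|\bfh|^2/(4t)}=(t/\pi)^{d/2}\int_{\R^d}e^{i\bom^\top\bfh-t|\bom|^2}d\bom$. This gives
\begin{equation}\label{eq:spectral}
C(|\bfh|)=c\int_{\R^d}e^{i\bom^\top\bfh}f_\bth(\bom)\,d\bom,\qquad
f_\bth(\bom):=\frac{A}{\Gamma(\tau)}\int_0^\infty t^{\tau-1}w_\bth(t)\,e^{-t|\bom|^2}dt,
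\end{equation}
where
\[
w_\bth(t):=(1+4\nu t/\beta^2)^{-(\nu+\alpha)},\qquad A:=\frac{(4\nu)^\nu\,\Gamma(\tau)}{\pi^{d/2}\,\Gamma(\nu)}.
\]
Since $\int_0^\infty t^{\nu-1}w_\bth(t)\,dt<\infty$ for every $\alpha>0$, Fubini's theorem applies and $f_\bth$ is integrable. It is unbounded at the origin when $\alpha\le d/2$, but this will not matter. For other expressions of the density, see \citet{Yarger2023} when $\alpha>d/2$, and \citet{ChenMa2026} and the references there when $\alpha\le d/2$.

\begin{proposition}[\textbf{Spectral envelopes}]\label{prop:env}
Let $0<\alpha_L\le\alpha_U$, $0<\beta_L\le\beta_U$ and $m\ge4\nu(\nu+\alpha_U)/\beta_L^2$. Define $g(\bom):=A(m+|\bom|^2)^{-\tau}$ and $f_+:=f_{(\alpha_L,\beta_U)}$. Then, for all $\bth\in[\alpha_L,\alpha_U]\times[\beta_L,\beta_U]$,
\begin{equation}\label{eq:env}
g(\bom)\le f_\bth(\bom)\le f_+(\bom)\le A|\bom|^{-2\tau}.
\end{equation}
The function $r:=f_+/g-1$ is nonnegative and locally integrable, and there is a constant $L$ such that $r(\bom)\le L|\bom|^{-2}$ for $|\bom|\ge1$.
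\end{proposition}

\begin{proof}
Because $1+y\le e^y$, we have $e^{-mt}\le w_\bth(t)\le w_{(\alpha_L,\beta_U)}(t)\le1$. Insert this in~\eqref{eq:spectral} and use $\int_0^\infty t^{\tau-1}e^{-yt}dt=\Gamma(\tau)y^{-\tau}$ to get~\eqref{eq:env}. The function $r$ is locally integrable because $f_+$ is integrable and $1/g$ is continuous. Finally, \eqref{eq:env} gives $r(\bom)\le(1+m|\bom|^{-2})^\tau-1$, which is $O(|\bom|^{-2})$ on $|\bom|\ge1$.
\end{proof}

\begin{remark}\label{rem:matern}
The same calculation applied to~\eqref{eq:matern} shows that the Mat\'ern covariance has spectral density $cA(2\nu/\phi^2+|\bom|^2)^{-\tau}$, with $c:=\sigma^2(2\phi^2)^{-\nu}$. We take this $c$ as its microergodic parameter. In particular, $g$ is a Mat\'ern density.
\end{remark}

\begin{remark}
The origin and tail behavior in Theorem~2 of \citet{MaBhadra} can also be read from these formulas. By~\eqref{eq:env}, $\int|\bom|^{2k}f_\bth<\infty$ exactly when $k<\nu$, so the process has the same number of mean-square derivatives as in the Mat\'ern case. Putting $x=h^2y$ in~\eqref{eq:CH}, monotone convergence gives $h^{2\alpha}C(h)\to\sigma^2\beta^{2\alpha}\Gamma(\nu+\alpha)/\{\nu^\alpha\Gamma(\nu)\}$ as $h\to\infty$.
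\end{remark}

\section{Theoretical Properties under Infill Asymptotics}\label{sec:theory}

Throughout, $\nu$ is known, $d\in\{1,2,3\}$, and $\calD\subset\R^d$ is bounded and infinite.

\subsection{Asymptotic Normality}

For each $n$, let $\calD_n=\{\bfs_1,\dots,\bfs_n\}$ be a nonrandom set of $n$ distinct points of $\calD$. These designs need not be nested or dense. Let $\bfZ_n:=(Z(\bfs_1),\dots,Z(\bfs_n))^\top$, and let $\bfR_n(\bth)$ be the CH correlation matrix on $\calD_n$. For given $\bth$, the Gaussian likelihood is maximized at $\sigma^2=\bfZ_n^\top\bfR_n^{-1}(\bth)\bfZ_n/n$. The corresponding estimator of $c$ is
\begin{equation}\label{eq:chat}
\hat c_n(\bth):=\frac{\Gamma(\nu+\alpha)}{\beta^{2\nu}\,\Gamma(\alpha)}\cdot\frac{\bfZ_n^\top\bfR_n^{-1}(\bth)\bfZ_n}{n}.
\end{equation}
Thus, if $(\hat\sigma_n^2,\hat\bth_n)$ maximizes the likelihood over $(0,\infty)\times\Theta$, the MLE of $c$ is $\hat c_n(\hat\bth_n)$.

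\begin{theorem}[\textbf{Asymptotics of the MLE}]\label{thm:mle}
Let $\calP_0$ be the zero-mean Gaussian measure with covariance $C(h;\nu,\alpha_0,\beta_0,\sigma_0^2)$, where $\alpha_0,\beta_0,\sigma_0^2>0$. Write $\bth_0=(\alpha_0,\beta_0)$, and let $c_0$ be the true microergodic parameter. Let $\Theta\subset(0,\infty)^2$ be compact. Under $\calP_0$, as $n\to\infty$:
\begin{itemize}
\item[(a)] $\sqrt n\,\sup_{\bth\in\Theta}|\hat c_n(\bth)-\hat c_n(\bth_0)|\to0$ almost surely.
\item[(b)] For any estimators $\hat\bth_n$ with values in $\Theta$,
\[
\hat c_n(\hat\bth_n)\stackrel{a.s.}{\longrightarrow}c_0
\qquad\text{and}\qquad
\sqrt n\,\{\hat c_n(\hat\bth_n)-c_0\}\stackrel{\mathcal L}{\longrightarrow}\mathcal N(0,2c_0^2).
\]
\end{itemize}
\end{theorem}

Parts (a), (b) and (c) of Theorem~5 of \citet{MaBhadra} follow by letting $\hat\bth_n$ be the MLE over
\[
\Theta=\{\alpha\}\times[\beta_L,\beta_U],\qquad
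\Theta=[\alpha_L,\alpha_U]\times\{\beta\},\qquad
\Theta=[\alpha_L,\alpha_U]\times[\beta_L,\beta_U],
\]
respectively. Theorem~\ref{thm:mle} does not require $\bth_0\in\Theta$, so a parameter that is held fixed may be misspecified. It also covers $\alpha_0\in(0,d/2]$, for which the limit law is posed as an open problem in Section~S.5 of their supplement.

\subsection{Equivalence Results}

Equivalence plays no part in the proof of Theorem~\ref{thm:mle}, but it follows from the same two ingredients, Proposition~\ref{prop:env} and Lemma~\ref{lem:mu}.

\begin{theorem}\label{thm:equiv}
Let $\calP_1$ and $\calP_2$ be zero-mean Gaussian measures on the $\sigma$-algebra generated by $\{Z(\bfs):\bfs\in\calD\}$. Suppose that each has a Mat\'ern covariance or a CH covariance (with any $\alpha>0$), that the smoothness $\nu$ is common to both, and that their microergodic parameters are $c_1$ and $c_2$. Then $\calP_1$ and $\calP_2$ are equivalent if $c_1=c_2$, and mutually singular otherwise.
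\end{theorem}

This contains Theorems~3 and~4 of \citet{MaBhadra}. Its proof follows the classical approach to spectral criteria for equivalence \citep{Skorokhod1973,Ibragimov1978,Castruccio2026a}, with the low frequencies treated separately to allow an unbounded density.

\section{Concluding Remarks}\label{sec:conclusions}

The proof rests on a count of frequencies. The $n$ observations distribute a total mass $n$ over frequency space, and on a bounded domain this mass has a bounded density. A wrong choice of $(\alpha,\beta)$ causes a relative error of order $|\bom|^{-2}$ at frequency $\bom$. The total error is therefore at most of the order obtained when the mass fills a ball of radius $n^{1/d}$. Indeed, taking $R=n^{1/d}$ in~\eqref{eq:split} below gives
\[
E\sup_{\bth\in\Theta}|\hat c_n(\bth)-\hat c_n(\bth_0)|=
\begin{cases}O(n^{-1}),&d=1,\\ O(n^{-1}\log n),&d=2,\\ O(n^{-2/d}),&d\ge3,\end{cases}
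\]
for every sequence of designs. This bound holds in all dimensions and is $o(n^{-1/2})$ precisely when $d\le3$.

The CH class enters only through~\eqref{eq:env} and the integrability of $f_+$. The proof thus applies unchanged to the Mat\'ern class with its range in a compact subinterval of $(0,\infty)$, and gives the limit theorems of \citet{WangLoh2011} and \citet{Kaufman2013} for the untapered likelihood. Unknown smoothness, a nugget, and maximization over a noncompact set are not treated here.

\section*{Supplementary Material}
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\renewcommand{\theequation}{S.\arabic{equation}}

Section~\ref{app:anc} proves the one lemma that we need. Section~\ref{app:proofs} proves the two theorems.

\section{Ancillary Results}\label{app:anc}

Given distinct points $\bfs_1,\dots,\bfs_n\in\calD$ and an even integrable function $f$, define
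\[
\bfe(\bom):=\big(e^{i\bom^\top\bfs_1},\dots,e^{i\bom^\top\bfs_n}\big)^\top,\qquad
\bfK[f]:=\int_{\R^d}f(\bom)\,\bfe(\bom)\bfe(\bom)^*\,d\bom ,
\]
where $^*$ denotes the conjugate transpose. The matrix $\bfK[f]$ is real and symmetric, and $\bfa^*\bfK[f]\bfa=\int|\bfa^*\bfe|^2f$. Hence $f_1\le f_2$ implies $\bfK[f_1]\preceq\bfK[f_2]$ in the positive semidefinite order. Also, $\bfK[f]$ is positive definite when $f>0$, since distinct exponentials are linearly independent. With $g$ as in Proposition~\ref{prop:env}, put
\[
\bfG:=\bfK[g],\qquad \mu_n(\bom):=g(\bom)\,\bfe(\bom)^*\bfG^{-1}\bfe(\bom).
\]
This is the leverage function of \citet{Avron2017} with no ridge term. The upper bound below is the pointwise bound discussed in Section~\ref{sec:intro}.

\begin{lemma}\label{lem:mu}
We have $\int_{\R^d}\mu_n=n$ and $0\le\mu_n\le B$, where $B<\infty$ depends only on $\calD$, $d$, $\nu$ and $m$.
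\end{lemma}

\begin{proof}
First, $\int\mu_n=\tr(\bfG^{-1}\bfG)=n$. Next, choose a smooth compactly supported function equal to $1$ on $\calD$, and write it as $\bfs\mapsto\int e^{i\bxi^\top\bfs}\varphi(\bxi)\,d\bxi$ with $\varphi$ a Schwartz function. Then $\bfe(\bom)=\int\bfe(\bom+\bxi)\varphi(\bxi)\,d\bxi$. By the Cauchy--Schwarz inequality with weight $g(\bom+\bxi)$, every $\bfa\in\mathbb C^n$ satisfies
\[
|\bfa^*\bfe(\bom)|^2\le(\bfa^*\bfG\bfa)\int\frac{|\varphi(\bxi)|^2}{g(\bom+\bxi)}\,d\bxi .
\]
Take $\bfa=\bfG^{-1}\bfe(\bom)$, so that $\bfa^*\bfe(\bom)=\bfa^*\bfG\bfa=\mu_n(\bom)/g(\bom)>0$. Since $m+|\bom+\bxi|^2\le2(m+|\bom|^2)+2|\bxi|^2$, we obtain
\[
\mu_n(\bom)\le\int|\varphi(\bxi)|^2\frac{g(\bom)}{g(\bom+\bxi)}\,d\bxi
\le\int|\varphi(\bxi)|^2\Big(2+\frac{2|\bxi|^2}{m}\Big)^{\tau}d\bxi=:B.\qedhere
\]
\end{proof}

\section{Technical Proofs}\label{app:proofs}

We write $\lesssim$ for an inequality up to a constant factor that does not depend on $n$, on the design, or on the radius $R$ below.

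\subsection{Proof of Theorem~\ref{thm:mle}}\label{app:mle}

\begin{proof}
Apply Proposition~\ref{prop:env} to a rectangle containing $\Theta$ and $\bth_0$. Write $\bfK_\bth:=\bfK[f_\bth]$ and $\bfK_+:=\bfK[f_+]$. By~\eqref{eq:spectral} we have $\sigma^2\bfR_n(\bth)=c\,\bfK_\bth$. So $\bfZ_n\sim\mathcal N(\mathbf 0,c_0\bfK_{\bth_0})$, and \eqref{eq:chat} becomes $n\hat c_n(\bth)=\bfZ_n^\top\bfK_\bth^{-1}\bfZ_n$.

\medskip\noindent\emph{The bracket.} By~\eqref{eq:env}, $\bfG\preceq\bfK_\bth\preceq\bfK_+$ for every $\bth$ in the rectangle. Inversion reverses this order, so
\begin{equation}\label{eq:bracket}
n\sup_{\bth\in\Theta}|\hat c_n(\bth)-\hat c_n(\bth_0)|\le\Delta_n:=\bfZ_n^\top(\bfG^{-1}-\bfK_+^{-1})\bfZ_n .
\end{equation}

\noindent\emph{Its expected width.} Since $\bfG^{-1}-\bfK_+^{-1}\succeq0$ and $\bfK_{\bth_0}\preceq\bfK_+$,
\[
\frac{E\Delta_n}{c_0}=\tr\{(\bfG^{-1}-\bfK_+^{-1})\bfK_{\bth_0}\}
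\le\tr\{(\bfG^{-1}-\bfK_+^{-1})\bfK_+\}
=\tr\{\bfG^{-1}(\bfK_+-\bfG)\}=\int r\,\mu_n .
\]
We split the integral at a radius $R\ge1$, in the manner of \citet{LiYau1983}. Use $\mu_n\le B$ inside the ball, and use $r\le L/R^2$ and $\int\mu_n=n$ outside it. By the properties of $r$ in Proposition~\ref{prop:env},
\begin{equation}\label{eq:split}
\int r\,\mu_n\le B\int_{|\bom|\le R}r+\frac{Ln}{R^2}
\lesssim1+\int_1^Ru^{d-3}\,du+\frac n{R^2}.
\end{equation}
For $d\le3$ the right side is at most $R+n/R^2$. Taking $R=n^{1/3}$ gives $E\Delta_n\lesssim n^{1/3}$.

\medskip\noindent\emph{Part (a).} We have $\Delta_n=\sum_jY_j^2$, where $\bfY=(\bfG^{-1}-\bfK_+^{-1})^{1/2}\bfZ_n$ is a centered Gaussian vector. Each coordinate satisfies $\|Y_j^2\|_{L^8}=\kappa\,EY_j^2$ for an absolute constant $\kappa$. The triangle inequality then gives $\|\Delta_n\|_{L^8}\le\kappa\,E\Delta_n\lesssim n^{1/3}$. Therefore
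\[
E\sum_n(\Delta_n/\sqrt n)^8\lesssim\sum_nn^{-4/3}<\infty,
\]
so $\Delta_n/\sqrt n\to0$ almost surely. With~\eqref{eq:bracket}, this proves (a).

\medskip\noindent\emph{Part (b).} The variable $X_n:=n\hat c_n(\bth_0)/c_0$ has the $\chi_n^2$ distribution. Hence $(X_n-n)/\sqrt n$ converges in law to $\mathcal N(0,2)$. Moreover, $E(X_n/n-1)^4=12(n+4)/n^3$ is summable, so $X_n/n\to1$ almost surely. Both assertions of (b) thus hold for $\hat c_n(\bth_0)$, and (a) transfers them to $\hat c_n(\hat\bth_n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:equiv}}

\begin{proof}
Let $c_if_i$ be the spectral density of $\calP_i$. By Proposition~\ref{prop:env} and Remark~\ref{rem:matern}, we can choose $m$ so that $g\le f_i\le A|\bom|^{-2\tau}$ for $i=1,2$.

Suppose that $c_1=c_2=c$. By transitivity, it suffices to show that the measures $\calP$ and $\calP'$ with spectral densities $cf$ and $cg$ are equivalent, where $f$ is $f_1$ or $f_2$. As in Proposition~\ref{prop:env}, $r:=f/g-1$ is nonnegative, locally integrable, and $O(|\bom|^{-2})$ on $|\bom|\ge1$.

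Fix a finite design. Let $\bfv_1,\dots,\bfv_n$ be orthonormal eigenvectors of $\bfG^{-1/2}(\bfK[f]-\bfG)\bfG^{-1/2}$, with eigenvalues $\lambda_k\ge0$. The functions $p_k:=g\,|\bfv_k^\top\bfG^{-1/2}\bfe|^2$ are probability densities with $\sum_kp_k=\mu_n$ and $\lambda_k=\int rp_k$. The two Kullback--Leibler divergences between the laws of $\bfZ_n$ under $\calP$ and $\calP'$ add up to $\frac12\sum_k\lambda_k^2/(1+\lambda_k)$. By Jensen's inequality on $|\bom|>1$ and Lemma~\ref{lem:mu}, this sum is at most
\[
\frac12\sum_k\lambda_k^2
\le\sum_k\Big(\int_{|\bom|\le1}rp_k\Big)^2+\sum_k\int_{|\bom|>1}r^2p_k
\le\Big(B\int_{|\bom|\le1}r\Big)^2+B\int_{|\bom|>1}r^2=:J .
\]
The constant $J$ is finite because $d\le3$, and it does not depend on the design.

Let $F$ be an event that depends on finitely many locations. Passing from $\bfZ_n$ to the indicator of $F$ cannot increase the divergence, so
\[
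\calP(F)\log\{1/\calP'(F)\}\le J+\log2 .
\]
Such events form a generating algebra, so they approximate every event in $(\calP+\calP')$-measure. An event with $\calP'$-probability zero and positive $\calP$-probability would therefore contradict the last display. Thus $\calP\ll\calP'$, and the same argument gives $\calP'\ll\calP$.

Now suppose that $c_1\ne c_2$. Take an infinite sequence of distinct points in $\calD$, and set $T_n:=\bfZ_n^\top\bfK[f_2]^{-1}\bfZ_n/n$. The chi-square argument of Section~\ref{app:mle} shows that $T_n\to c_2$ almost surely under $\calP_2$. It also shows that $T_n\to c_1$ almost surely under the measure with spectral density $c_1f_2$, which is equivalent to $\calP_1$ by the first part. Hence $\calP_1$ and $\calP_2$ are mutually singular.
\end{proof}

\end{document}
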